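\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\as}{\dim^\theta_{\mathrm{A}}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\ubdzero}{\overline{\dim}_{\mathrm{B}}^0\,}
\newcommand{\eps}{\varepsilon}

\title[Marstrand's theorem and the Assouad spectrum]{A short proof that Marstrand's projection theorem fails for the Assouad spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Falconer, Fraser and K\"aenm\"aki showed that the Assouad spectrum and the quasi-Assouad dimension of the orthogonal projections of a planar set need not be almost surely constant. We give a short elementary proof of their theorem in a stronger form: on an open set of directions, the spectrum can equal any prescribed continuous function with values in $(0,1]$, for all values of the spectrum parameter at once. The example is a union of finite Cantor sets lying on line segments, so a projection merely rescales each piece. The same idea gives a compact counterexample, which answers a question of these authors.
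\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Assouad spectrum}

The Assouad spectrum, due to Fraser and Yu \cite{FY18}, measures how crowded a set can be in a ball of radius $R$ when viewed at resolution $R^{1/\theta}$. All balls below are closed, and $N_r(E)$ denotes the least cardinality of a cover of $E$ by balls of radius $r$. For $X \subseteq \R^d$ and $\theta \in (0,1)$, the \emph{Assouad spectrum} $\as X$ is the infimum of those $\alpha \geq 0$ for which there is $C>0$ with
\begin{equation*}
  N_{R^{1/\theta}}\big(X \cap B(x,R)\big) \ \leq \ C \bigg(\frac{R}{R^{1/\theta}}\bigg)^{\alpha}
  \qquad \text{for all } x \in X \text{ and } 0<R<1.
\end{equation*}
It is unchanged by bi-Lipschitz maps. Its two endpoint limits,
\begin{equation*}
  \qad X \ = \ \lim_{\theta \uparrow 1} \as X \qquad \text{and} \qquad \ubdzero X \ = \ \lim_{\theta \downarrow 0} \as X,
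\end{equation*}
are the \emph{quasi-Assouad dimension} of L\"u and Xi \cite{LX16}, see \cite{FHHTY19}, and the \emph{generalised upper box dimension} of Wang and Li \cite{WL25}.

A set is \emph{$\delta$-separated} if any two of its points are at least $\delta$ apart, and \emph{uniformly discrete} if this holds for some $\delta>0$. The spectrum of a uniformly discrete set vanishes identically.

\subsection{Dimensions of projections}

Let $G(2,1)$ be the circle of lines through the origin in $\R^2$, and let $P_V$ be the orthogonal projection onto $V \in G(2,1)$. Marstrand \cite{M54} proved that a Borel set $X \subseteq \R^2$ satisfies $\hd P_V X = \min\{1,\hd X\}$ for almost every $V$. Falconer and Howroyd \cite{FH97,H01} showed that the packing and box dimensions of the projections of a compact set are also almost surely constant. The Assouad dimension behaves differently. Fraser and Orponen \cite{FO17} found compact sets for which it is not almost surely constant, and Fraser and K\"aenm\"aki \cite{FK20} realised every upper semi-continuous function $G(2,1) \to [0,1]$ as the Assouad dimension of the projections of a compact set.

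Recently, Falconer, Fraser and K\"aenm\"aki \cite[Theorems 2.7--2.9]{FFK26} proved that almost sure constancy fails for the Assouad spectrum too. They constructed uniformly discrete sets whose projections have prescribed spectra on disjoint open sets of directions, and asked what happens for bounded sets. The purpose of this note is to give a simpler proof of their result, and the method also settles the bounded case. The almost sure lower and upper bounds in \cite{FFK26} are separate results, which we neither use nor reprove.

\section{Main results}

\subsection{Prescribed spectra for uniformly discrete sets}

We parametrise lines by slope, writing $V_t$ for the span of $(1,t)$. The map
\begin{equation*}
  \pi_t(x,y) \ = \ x+ty
\end{equation*}
agrees with $P_{V_t}$ up to a similarity, so $\as P_{V_t} X = \as \pi_t X$ for every $X \subseteq \R^2$.

\begin{thm} \label{main}
  Let $U \subseteq (0,1)$ be non-empty and open, and let $\varphi \colon U \to (0,1]$ be continuous. There is a uniformly discrete unbounded set $X \subseteq \R^2$ such that
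  \begin{equation*}
    \as P_{V_t} X \ = \ \varphi(t)
  \end{equation*}
  for all $t \in U$ and all $\theta \in (0,1)$.
\end{thm}

We prove this in Section \ref{sec:main}. The choice $\varphi(t)=t$ gives a different value for every slope in $(0,1)$. Taking instead $\varphi = s_j$ on the interval $(\frac{1}{j+1},\frac1j)$, and letting $U$ be the union of these intervals, we obtain the following.

\begin{cor} \label{cor}
  Let $s_1,s_2,\ldots \in (0,1]$. There are a uniformly discrete unbounded set $X \subseteq \R^2$ and pairwise disjoint non-empty open sets $I_1,I_2,\ldots \subseteq G(2,1)$ such that
  \begin{equation*}
    \as P_V X \ = \ \qad P_V X \ = \ \ubdzero P_V X \ = \ s_j
  \end{equation*}
  for all $j \in \N$, all $V \in I_j$ and all $\theta \in (0,1)$.
\end{cor}

Corollary \ref{cor} contains Theorems 2.7 and 2.8 of \cite{FFK26} (two or countably many values, for a fixed $\theta$), Theorem 2.9 (two values, for all $\theta$), and Corollaries 2.10 and 2.11 (the two endpoint dimensions).

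The general plan of the construction is taken from \cite{FK20,FFK26}. One aligns finite sets, called \emph{bricks} in \cite{FFK26}, with a dense sequence of directions, and translates them so that their projections do not interact. In those papers a brick is the graph of an increasing bijection between two different sets, one carrying the desired dimension and the other very sparse. A projection mixes the two sets, and much of the work goes into estimating the mixture. The directions must also be approximated at a definite rate, and in \cite{FFK26} each brick is tuned to one value of $\theta$.

Our simplification is to put each brick \emph{on a line}. Its projections are then scaled copies of a single set, so one scale-invariant estimate gives the upper bound. The scaling factor is small when the brick is seen almost end-on, so density of the directions, with no rate, gives the lower bound. The parameter $\theta$ does not enter the construction.

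\subsection{A compact counterexample}

The next result gives a negative answer to \cite[Question 2.12]{FFK26}, which asks whether almost sure constancy is restored when the set is bounded.

\begin{thm} \label{compact}
  There is a compact set $Y \subseteq \R^2$ such that, for all $\theta \in (0,1)$, we have $\as Y = \frac12$ and
  \begin{enumerate}
    \item $\as P_{V_t} Y = \frac12$ for all $t \in (-\frac14,\frac14)$, \vspace{2mm}
    \item $\as P_{V_t} Y \geq \min\big\{1, \ \frac12+\frac{\theta}{12(1-\theta)}\big\}$ for all $t \in (\frac12,1)$.
  \end{enumerate}
  In particular, $\qad P_{V_t} Y$ equals $\frac12$ on the first interval and $1$ on the second.
\end{thm}

The proof is in Section \ref{sec:compact} and is not needed for Theorem \ref{main}. Tilting small pieces of a set in order to change some of its projections is an old device, familiar from Venetian blind constructions; see \cite[Chapter 6]{F14}. Configurations of `sticks' whose directions form a fine net also appear in recent work of Yi \cite{Y26} on mixed-norm estimates for projections.

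\section{Collinear bricks:~proof of Theorem \ref{main}} \label{sec:main}

We place a finite Cantor set on a line perpendicular to $V_q$ for each rational $q \in U$. After projection onto $V_t$, the pieces with $q$ close to $t$ become fine Cantor sets of dimension close to $\varphi(t)$, and all the others remain uniformly separated.

\subsection{The construction}

For $s \in (0,1]$, put $\lambda = 2^{1/s} \geq 2$ and let $A_s$ be the set of all finite sums of distinct terms from $1,\lambda,\lambda^2,\ldots$, including the empty sum $0$. This is the usual discrete Cantor set of dimension $s$. Its counting properties are standard, and we prove them for completeness.

\begin{lma} \label{cantor}
  The set $A_s$ is $1$-separated, and
  \begin{enumerate}
    \item $\#(A_s \cap [0,L]) \geq \frac12 L^s$ for all $L \geq 1$, \vspace{2mm}
    \item $N_r\big((b+cA_s) \cap B(x,R)\big) \leq 16 (R/r)^s$ for all $b,c,x \in \R$ and $0<r \leq R$.
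  \end{enumerate}
\end{lma}

\begin{proof}
  Since $\lambda \geq 2$, we have
  \begin{equation} \label{geom}
    \sum_{0 \leq i < k} \lambda^i \ \leq \ \lambda^k-1 \qquad \text{for all } k \geq 0.
  \end{equation}
  Looking at the largest power in which two sums disagree, we see that their values differ by at least $1$. If $\lambda^k \leq L < \lambda^{k+1}$, then the first $k$ powers give $2^k \geq \frac12 L^s$ sums in $[0,L]$, which proves (1).

  Claim (2) is trivial for $c=0$, and otherwise we may translate and rescale so that $b=0$ and $c=1$. Choose integers $k \leq l$, possibly negative, with $\lambda^k \leq r < \lambda^{k+1}$ and $\lambda^{l-1} < R \leq \lambda^l$. Split each $a \in A_s \cap B(x,R)$ as $a = a_1+a_2+a_3$, where the three parts collect the powers $\lambda^i$ with $i \geq l$, with $k \leq i<l$, and with $i<k$. By \eqref{geom}, $0 \leq a_3 \leq r$ and $0 \leq a_2+a_3 \leq \lambda^l$. Thus $a_1$ lies in the interval $[x-2\lambda^l,x+\lambda^l]$ and in the $\lambda^l$-separated set $\lambda^l A_s$, so it takes at most $4$ values. The part $a_2$ takes at most $2^{l-k} \leq (\lambda^2R/r)^s = 4(R/r)^s$ values. The balls $B(a_1+a_2,r)$ form the required cover.
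\end{proof}

Let $q_1,q_2,\ldots$ enumerate the rationals in $U$, and define
\begin{equation*}
  Q_n \ = \ \big\{ (4^n - q_n a, \ a) \ : \ a \in A_{\varphi(q_n)} \cap [0,n] \big\}, \qquad X \ = \ \bigcup_{n=1}^\infty Q_n.
\end{equation*}
For every $t \in [0,1]$,
\begin{equation} \label{key}
  \pi_t Q_n \ = \ 4^n + (t-q_n)\big(A_{\varphi(q_n)} \cap [0,n]\big) \ \subseteq \ [4^n-n, \ 4^n+n],
\end{equation}
and the intervals on the right are more than $2$ apart from one another. Taking $t=0$ shows that different bricks $Q_n$ are more than $2$ apart, while within a brick the second coordinates are $1$-separated. Hence $X$ is $1$-separated. It is unbounded because it contains the points $(4^n,0)$.

For the rest of the proof, fix $t \in U$, $\theta \in (0,1)$ and $\eps>0$. Choose $\delta \in (0,1)$ such that
\begin{equation*}
  q \in U \quad \text{and} \quad |\varphi(q)-\varphi(t)| < \eps \qquad \text{whenever } |q-t|<\delta.
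\end{equation*}
Given $R \in (0,1)$, we write $r = R^{1/\theta} < R$.

\subsection{Lower bound for the spectrum of the projection}

Let $R<\delta$. Infinitely many $n$ satisfy $r/2 < t-q_n < r$, so we may choose one with $n \geq R/r$. By \eqref{key}, the points
\begin{equation*}
  4^n+(t-q_n)a, \qquad a \in A_{\varphi(q_n)} \cap [0,R/r],
\end{equation*}
belong to $\pi_t X \cap B(4^n,R)$. They are more than $r/2$ apart, so a ball of radius $r$ contains at most four of them. Lemma \ref{cantor}(1) therefore gives
\begin{equation*}
  N_r\big(\pi_t X \cap B(4^n,R)\big) \ \geq \ \tfrac18 (R/r)^{\varphi(t)-\eps}.
\end{equation*}
Since $4^n \in \pi_t X$ and $R/r \to \infty$ as $R \downarrow 0$, it follows that $\as \pi_t X \geq \varphi(t)-\eps$.

\subsection{Upper bound for the spectrum of the projection}

Let $x \in \pi_t X$ and $R<1$. By \eqref{key}, the ball $B(x,R)$ meets $\pi_t Q_n$ for exactly one $n$. If $|t-q_n| \geq \delta$, then $\pi_t Q_n$ is $\delta$-separated, and the ball contains at most $1+2/\delta$ points of $\pi_t X$. If $|t-q_n|<\delta$, then Lemma \ref{cantor}(2) applies to \eqref{key} with $s = \varphi(q_n) < \varphi(t)+\eps$. In both cases
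\begin{equation*}
  N_r\big(\pi_t X \cap B(x,R)\big) \ \leq \ (16+2/\delta) \, (R/r)^{\varphi(t)+\eps},
\end{equation*}
so $\as \pi_t X \leq \varphi(t)+\eps$. Letting $\eps \downarrow 0$ in the two bounds proves Theorem \ref{main}. \qed

\section{A Lipschitz graph over a Cantor set:~proof of Theorem \ref{compact}} \label{sec:compact}

We now tilt finite blocks of levels in the construction of a Cantor set. Seen almost end-on, a block shrinks to the size of the untilted block below it, and together they fill an interval at the relevant resolution. This rests on the classical fact that each base $4$ digit is uniquely of the form $2i+j$ with $i,j \in \{0,1\}$.

\subsection{The construction}

Let
\begin{equation*}
  K \ = \ \bigg\{ \sum_{k=1}^\infty x_k 4^{-k} \ : \ x_k \in \{0,1\} \bigg\} \ \subseteq \ [0,\tfrac13].
\end{equation*}
This self-similar set is Ahlfors regular of dimension $\frac12$, so $\as K = \frac12$ for all $\theta$. For $m \geq 0$, let $K_m$ consist of the $2^m$ points of $K$ whose digits $x_k$ vanish for $k>m$.

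Define $f \colon K \to \R$ as follows. Put $f(0)=0$. If $x \in K$ has its first non-zero digit in position $m$, put
\begin{equation*}
  c(x) \ = \ 2\sum_{i=1}^{4m} x_{m+i} \, 2^{-i}, \qquad f(x) \ = \ -c(x) \sum_{k=5m+1}^{6m} x_k 4^{-k}.
\end{equation*}
Thus the digits in positions $m+1,\ldots,5m$ select the amount $c(x)$ by which the next $m$ levels are tilted, and this can be any multiple of $2 \cdot 16^{-m}$ in $[0,2)$. Let
\begin{equation*}
  Y \ = \ \{(x,f(x)) : x \in K\}.
\end{equation*}

\subsection{Directions in which the spectrum is preserved}

We can write $f(x) = -\sum_k c_k x_k 4^{-k}$, where $c_k \in [0,2]$ depends only on $x_1,\ldots,x_{k-1}$. If $x,x' \in K$ first differ in position $k$, then
\begin{equation*}
  |x-x'| \ \geq \ \tfrac23 \, 4^{-k} \qquad \text{and} \qquad |f(x)-f(x')| \ \leq \ 2\sum_{i \geq k} 4^{-i} \ = \ \tfrac83 \, 4^{-k}.
\end{equation*}
Hence $f$ is $4$-Lipschitz. It follows that $Y$ is a bi-Lipschitz image of $K$, and so is $\pi_t Y = \{x+tf(x) : x \in K\}$ when $|t|<\frac14$. Thus $Y$ is compact, $\as Y = \frac12$, and (1) holds.

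\subsection{Directions in which the spectrum increases}

Fix $t \in (\frac12,1)$ and $\theta \in (0,1)$. Given $m \geq 1$, put $R = 4^{-6m}$ and $r = R^{1/\theta}$. The number $(1-2 \cdot 4^{-m})/t$ lies in $[0,2-4^{1-m}]$, so it is within $16^{-m}$ of $c(z)$ for some $z \in K_{5m}$ whose first non-zero digit is in position $m$. Consequently $\mu = 4^m(1-tc(z))$ satisfies
\begin{equation} \label{mu}
  |\mu-2| \ \leq \ 4^{-m}.
\end{equation}
For $a \in K_m$ and $b \in K$, the point $x = z+4^{-5m}a+4^{-6m}b$ belongs to $K$ and has $f(x) = -c(z)4^{-5m}a$, so $x+tf(x) = z+R(\mu a+b)$. Moreover, $0 \leq \mu a \leq \frac13(2+4^{-m})(1-4^{-m}) \leq \frac23$. Therefore $z \in \pi_t Y$ and
\begin{equation} \label{sumset}
  z+R(\mu K_m+K) \ \subseteq \ \pi_t Y \cap B(z,R).
\end{equation}

The $4^m$ numbers $2a+b$ with $a,b \in K_m$ are distinct multiples of $4^{-m}$. By \eqref{mu}, and since $K_m \subseteq [0,\frac13]$, the corresponding numbers $\mu a+b$ are at least $\frac23 4^{-m}$ apart. For each $l \geq 0$, the set $K$ contains $K_m+4^{-m}K_l$, where $4^{-m}K_l$ is $4^{-m-l}$-separated and has diameter at most $\frac13 4^{-m}$. So \eqref{sumset} shows that
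\begin{equation} \label{points}
  \pi_t Y \cap B(z,R) \ \text{ contains $4^m 2^l$ points which are $\tfrac13 4^{-7m-l}$-separated.}
\end{equation}

If $\theta \leq \frac67$, then $r \leq 4^{-7m}$, and we choose $l \geq 0$ with $4^{-7m-l-1} < r \leq 4^{-7m-l}$. A ball of radius $r$ contains at most seven of the points in \eqref{points}. Since $2^{m+l+1} \geq (R/r)^{1/2}$ and $2^m = R^{-1/12}$, we get
\begin{equation*}
  N_r\big(\pi_t Y \cap B(z,R)\big) \ \geq \ \frac{4^m2^l}{7} \ \geq \ \frac{1}{14} R^{-1/12} \bigg(\frac Rr\bigg)^{1/2} \ = \ \frac{1}{14} \bigg(\frac Rr\bigg)^{\frac12+\frac{\theta}{12(1-\theta)}}.
\end{equation*}
If $\theta > \frac67$, then $r > 4^{-7m}$, and we take $l=0$. A ball of radius $r$ contains at most $7 \cdot 4^{7m} r$ of the points in \eqref{points}, so
\begin{equation*}
  N_r\big(\pi_t Y \cap B(z,R)\big) \ \geq \ \frac{4^m}{7 \cdot 4^{7m} r} \ = \ \frac{R}{7r}.
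\end{equation*}
In either case, letting $m \to \infty$ gives (2). The statement about the quasi-Assouad dimension follows on letting $\theta \uparrow 1$, since subsets of a line have spectrum at most $1$. \qed

\begin{thebibliography}{FHHTY19}

\bibitem[F14]{F14}
K. J. Falconer. \emph{Fractal Geometry: Mathematical Foundations and Applications}, 3rd ed., John Wiley and Sons, (2014).

\bibitem[FFK26+]{FFK26}
K. J. Falconer, J. M. Fraser and A. K\"aenm\"aki. On the Marstrand projection theorem for the Assouad spectrum, preprint: arXiv:2606.28830.

\bibitem[FH97]{FH97}
K. J. Falconer and J. D. Howroyd. Packing dimensions of projections and dimension profiles, \emph{Math. Proc. Cambridge Philos. Soc.}, {\bf 121}, (1997), 269--286.

\bibitem[FHHTY19]{FHHTY19}
J. M. Fraser, K. E. Hare, K. G. Hare, S. Troscheit and H. Yu. The Assouad spectrum and the quasi-Assouad dimension: a tale of two spectra, \emph{Ann. Acad. Sci. Fenn. Math.}, {\bf 44}, (2019), 379--387.

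\bibitem[FK20]{FK20}
J. M. Fraser and A. K\"aenm\"aki. Attainable values for the Assouad dimension of projections, \emph{Proc. Amer. Math. Soc.}, {\bf 148}, (2020), 3393--3405.

\bibitem[FO17]{FO17}
J. M. Fraser and T. Orponen. The Assouad dimensions of projections of planar sets, \emph{Proc. Lond. Math. Soc.}, {\bf 114}, (2017), 374--398.

\bibitem[FY18]{FY18}
J. M. Fraser and H. Yu. New dimension spectra: finer information on scaling and homogeneity, \emph{Adv. Math.}, {\bf 329}, (2018), 273--328.

\bibitem[H01]{H01}
J. D. Howroyd. Box and packing dimensions of projections and dimension profiles, \emph{Math. Proc. Cambridge Philos. Soc.}, {\bf 130}, (2001), 135--160.

\bibitem[LX16]{LX16}
F. L\"u and L.-F. Xi. Quasi-Assouad dimension of fractals, \emph{J. Fractal Geom.}, {\bf 3}, (2016), 187--215.

\bibitem[M54]{M54}
J. M. Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions, \emph{Proc. Lond. Math. Soc. (3)}, {\bf 4}, (1954), 257--302.

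\bibitem[WL25+]{WL25}
L. Wang and W. Li. The generalized upper box dimension, preprint: arXiv:2510.00521.

\bibitem[Y26+]{Y26}
G. Yi. Sharp finite mixed-norm ranges of orthogonal line projections in $\mathbb{R}^2$, preprint: arXiv:2612.02699.

\end{thebibliography}

\end{document}
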